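\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\DD}{\mathbb{D}}
\newcommand*{\ldef}{\coloneqq}
\newcommand*{\dz}{\delta_{\mathbf{0}}}
\DeclareMathOperator{\wt}{wt}

\title{Special values of the zeta function of regular trees:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Müller showed that the values at positive integers of the spectral zeta function of a regular tree are given by palindromic polynomials which enumerate weighted $2$-coloured Dyck words. We give a short proof that starts from the definition of the Laplacian. Up to scaling, the generating functions of the special values and of the words are both inverse to $y/\varphi(y)$, where $\varphi$ is the rational function that counts the colourings of a single descent. We also obtain Müller's functional equation by one change of variable.
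\end{abstract}

\section{Introduction}

Euler's values of the Riemann zeta function at the even positive integers are all contained in one identity,
\[
  \sum_{k\ge1}\zeta(2k)z^{2k}=\frac{1-\pi z\cot \pi z}{2}.
\]
In spectral terms, this identity computes the resolvent of the Laplacian on a circle, and its right-hand side is elementary because the resolvent kernel is built from exponentials. On a regular tree the resolvent kernel is a single exponential function of the distance. We show that this fact leads in a few lines to the special values of the zeta function of the tree, together with their combinatorial meaning.

\subsection*{Spectral zeta function of the tree}

Throughout, $q\ge2$ is an integer and $T_{q+1}$ is the tree in which every vertex has $q+1$ neighbours. Let $A$ be its adjacency operator, $\Delta_q\ldef q+1-A$ its Laplacian, and $\mathbf{0}$ a vertex. The operator $\Delta_q$ is positive and invertible on $\ell^2(T_{q+1})$, and the spectral zeta function is the entire function
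\begin{equation}\label{eq:def}
  \zeta_q(s)\ldef\langle\Delta_q^{-s}\dz\mid\dz\rangle .
\end{equation}
By the spectral theorem, this agrees with the usual definition through the Mellin transform of the heat kernel. Friedli and Karlsson \cite{FK17} expressed $\zeta_q$ by an Appell function. Its values at negative integers were found in \cite{CJKS25}, and those at positive integers by Müller \cite{Mu26}.

\subsection*{Main results}

Read a word in the letters $U,B,R$ as a path starting at height $0$, in which $U$ is a step up, $B$ a blue step down and $R$ a red step down. It is a \emph{$2$-coloured Dyck word} if the path ends at height $0$ and never goes below it. Let $\DD$ be the set of these words, the empty word included. Write $l(w)$ for the number of $U$'s in $w$, and $\DD_m$ for the set of $w\in\DD$ with $l(w)=m$. A \emph{block} is a maximal run of equal letters, and $r_B(w)$, $r_R(w)$ are the numbers of blue and red blocks. Following \cite{Mu26}, put
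\[
  h(w)\ldef l(w)+r_B(w)-r_R(w).
\]
Our aim is a simple proof of the following statement, which combines Theorem~1.1 of \cite{Mu26} with the precise enumeration given in Section~6 there.

\begin{theorem}[Müller]\label{thm:main}
For $n\ge1$ let $P_n(t)\ldef\sum_{w\in\DD_{n-1}}t^{h(w)}$. This polynomial has non-negative integer coefficients, and it is monic and palindromic of degree $2n-2$. For every integer $q\ge2$,
\begin{equation}\label{eq:main}
  \zeta_q(n)=\frac{q}{(q-1)^{2n-1}(q+1)^n}\,P_n(q).
\end{equation}
\end{theorem}

For example, $P_1=1$, $P_2=t^2+1$ and $P_3=t^4+t^3+4t^2+t+1$.

The proof rests on the rational function
\begin{equation}\label{eq:phi}
  \varphi(y)\ldef\frac{\bigl(1+(q-1)y\bigr)\bigl(q-(q-1)y\bigr)}{q\,(1-2y)} .
\end{equation}
Applying $\Delta_q$ to an exponential shows that the rescaled generating function of the $\zeta_q(n)$ is the compositional inverse of $y/\varphi(y)$ (Lemma~\ref{lem:tree}). Removing the last descent from a word shows the same for the generating function of the $P_n(q)$ (Lemma~\ref{lem:words}). The two series therefore coincide, and neither has to be computed.

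The second principal result of \cite{Mu26} also has a short proof, independent of the first, which we give in Section~\ref{sec:fe}.

\begin{theorem}[Müller]\label{thm:fe}
The function $\xi_q(s)\ldef(q-1)^s\bigl(2(q+1)\zeta_q(s)-\zeta_q(s-1)\bigr)$ satisfies $\xi_q(1-s)=\xi_q(s)$ for every $s\in\CC$.
\end{theorem}

\subsection*{The connection with earlier work}

The only earlier proof of Theorem~\ref{thm:main} that we know is that of \cite{Mu26}. It starts from Kesten's generating function for closed walks \cite{Kes59} and transforms it into that of the values $\zeta_q(-n)$. It then reaches the values $\zeta_q(n)$ by analytic continuation of the Laplace transform of the heat kernel; a longer route, by direct integration of the spectral measure, is also indicated. The outcome is a closed formula with a square root, and hence a quadratic equation. The same quadratic equation is obtained for the words by sorting them according to their last letter and eliminating two auxiliary series from a system of three equations.

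The proof below needs neither Kesten's formula nor the spectral density. It also dispenses with the negative values, the analytic continuation, the closed formula and the auxiliary series. The weight $h$ is Müller's, and so is the observation that the algebraic properties of $P_n$ can be read off from the words. Lemma~\ref{lem:words} is equivalent to his quadratic equation, though it is proved differently.

Both of our tools are classical. The exponential form of the resolvent belongs to harmonic analysis on trees; see \cite{Ca72,FTN91}. The factorisation of a Dyck path along its last descent is a standard one, and its mirror image is used by Asinowski and Mansour \cite{AM08} to count paths with coloured ascents. What we add is that the two tools produce the same function $\varphi$.

Our proof of Theorem~\ref{thm:fe} shows that $\xi_q$ is a rescaled Mellin transform of a Marchenko--Pastur density. The functional equation of that transform was proved by Cunden, Mezzadri, O'Connell and Simm \cite[Section~5]{CMOS19}, using Euler's hypergeometric transformation. A difference of zeta values at $s$ and $s-1$ also occurs in their functional equation for the Jacobi ensemble.

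\section{The resolvent and the special values on $T_{q+1}$}

We first recall why $\Delta_q$ is invertible. Orient the edges towards a fixed end of the tree, so that each vertex $v$ has one parent $p(v)$ and $q$ children. The operator $Sf\ldef f\circ p$ satisfies $\|Sf\|^2=q\|f\|^2$ and $A=S+S^*$, so $\|A\|\le2\sqrt q<q+1$. For small $z$, the geometric series and \eqref{eq:def} now give
\begin{equation}\label{eq:G}
  G_+(z)\ldef\sum_{n\ge1}\zeta_q(n)z^n=z\,\langle(\Delta_q-z)^{-1}\dz\mid\dz\rangle .
\end{equation}

\begin{lemma}\label{lem:tree}
Let $\kappa\ldef(q+1)(q-1)^2/q$. For $y$ near $0$,
\[
  G_+\!\left(\frac{\kappa\,y}{\varphi(y)}\right)=(q-1)\,y .
\]
\end{lemma}

\begin{proof}
Take $u$ near $1/q$ and let $f(v)\ldef u^{|v|}$, where $|v|$ is the distance from $v$ to $\mathbf{0}$. There are $(q+1)q^{r-1}$ vertices at distance $r\ge1$, and $q|u|^2<1$, so $f\in\ell^2(T_{q+1})$. A vertex $v\ne\mathbf{0}$ has one neighbour closer to $\mathbf{0}$ and $q$ neighbours further away. Hence $(\Delta_qf)(v)=zf(v)$, where
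\[
  z\ldef q+1-qu-\frac1u=\frac{(1-u)(qu-1)}{u}
\]
is near $0$. At the root, $(\Delta_qf)(\mathbf{0})=(q+1)(1-u)=z+u^{-1}-u$. Thus $(\Delta_q-z)f=(u^{-1}-u)\dz$, and \eqref{eq:G} gives
\[
  G_+(z)=\frac{z}{u^{-1}-u}=\frac{qu-1}{1+u}.
\]
The right-hand side equals $(q-1)y$ when $u=\dfrac{1+(q-1)y}{q-(q-1)y}$, which is near $1/q$ for small $y$. For this $u$,
\[
  z=\frac{1-u}{u}\cdot(qu-1)
   =\frac{(q-1)(1-2y)}{1+(q-1)y}\cdot\frac{(q^2-1)\,y}{q-(q-1)y}
   =\frac{\kappa\,y}{\varphi(y)}. \qedhere
\]
\end{proof}

\section{Coloured Dyck words and the proof of Theorem~\ref{thm:main}}

In this section we find $\varphi$ a second time, by counting words, and deduce the theorem.

\subsection{Removing the last descent}

For any word $w$ in $U,B,R$, put $\wt(w)\ldef q^{\,r_B(w)-r_R(w)}$. Consider the formal power series
\[
  Y(x)\ldef\sum_{w\in\DD}\wt(w)\,x^{l(w)+1}=\sum_{n\ge1}q^{1-n}P_n(q)\,x^n .
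\]

\begin{lemma}\label{lem:words}
We have $Y=x\,\varphi(Y)$.
\end{lemma}

\begin{proof}
Call a word $d$ in the letters $B,R$ a \emph{descent}, and let $|d|$ be its length. The blocks of a descent alternate in colour. So a non-empty descent has weight $q$ if its first and last letters are both blue, $q^{-1}$ if both are red, and $1$ otherwise, whatever the letters in between. Summing over the lengths $0$, $1$ and at least $2$, we get
\begin{equation}\label{eq:descents}
\begin{split}
  \sum_{d}\wt(d)\,y^{|d|}
  &=1+(q+q^{-1})\,y+\frac{(q+2+q^{-1})\,y^2}{1-2y}\\
  &=\frac{q+(q-1)^2(y-y^2)}{q\,(1-2y)}=\varphi(y).
\end{split}
\end{equation}

Now let $w\in\DD$, let $d$ be its longest suffix without a $U$, and let $m\ldef|d|$. The case $m=0$ is that of the empty word. Otherwise, the path that precedes $d$ ends with a $U$, at height $m$. Mark its last step from height $i-1$ to height $i$, for $i=1,\dots,m$. After the $i$-th marked step this path stays at height at least $i$, so the marked steps cut $w$ as
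\[
  w=w_1U\,w_2U\cdots w_mU\,d,\qquad w_1,\dots,w_m\in\DD .
\]
Conversely, any descent $d$ and any $|d|$ words of $\DD$ arise in this way from exactly one $w\in\DD$. No blue or red block extends across a $U$, so $\wt(w)=\wt(d)\prod_i\wt(w_i)$. Also $l(w)=\sum_i\bigl(l(w_i)+1\bigr)$. Therefore $Y=x\sum_d\wt(d)\,Y^{|d|}$, which is $x\,\varphi(Y)$ by \eqref{eq:descents}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Read Lemma~\ref{lem:tree} as an identity of Taylor series and substitute $y=Y(x)$, which has no constant term. Since $Y/\varphi(Y)=x$ by Lemma~\ref{lem:words}, we obtain
\[
  G_+(\kappa x)=(q-1)\,Y(x).
\]
The coefficient of $x^n$ gives $\kappa^n\zeta_q(n)=(q-1)\,q^{1-n}P_n(q)$, which is \eqref{eq:main}.

It remains to check the properties of $P_n$. Put $m\ldef n-1$. A word of $\DD_m$ has $m$ steps down, so $0\le h\le 2m$ on $\DD_m$, and $P_n$ is a polynomial with non-negative integer coefficients. Exchanging the two colours replaces $h$ by $2m-h$, so $t^{2m}P_n(1/t)=P_n(t)$. Finally, $h(w)=2m$ exactly when all the steps down are blue and no two of them are adjacent, that is, when $w=(UB)^m$. Hence $P_n$ is monic and palindromic of degree $2n-2$.
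\hfill$\square$

\begin{remark}
Lemma~\ref{lem:words} has the form required for Lagrange inversion \cite[Theorem~5.4.2]{St99}. It thus gives the non-recursive formula
\[
  P_n(q)=\frac{q^{n-1}}{n}\,[y^{n-1}]\,\varphi(y)^n ,
\]
where $[y^k]$ extracts the coefficient of $y^k$.
\end{remark}

\section{The functional equation}\label{sec:fe}

Here, and only here, we use the theorem of Kesten and McKay \cite{Kes59,McK81}: the spectral measure of $A$ at $\dz$ is supported on $[-2\sqrt q,2\sqrt q]$, where it has the density
\[
  \frac{q+1}{2\pi}\,\frac{\sqrt{4q-\lambda^2}}{(q+1)^2-\lambda^2}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:fe}]
In the variable $x=q+1-\lambda$, definition \eqref{eq:def} reads
\[
  \zeta_q(s)=\frac{q+1}{2\pi}\int_{(\sqrt q-1)^2}^{(\sqrt q+1)^2}
  x^{-s}\,\frac{\sqrt{2(q+1)x-x^2-(q-1)^2}}{2(q+1)-x}\,\frac{\mathrm{d}x}{x}.
\]
Forming $2(q+1)\zeta_q(s)-\zeta_q(s-1)$ cancels the denominator $2(q+1)-x$. Substitute $x=(q-1)e^{\tau}$, so that $\tau$ runs over $[-L,L]$ with $L\ldef\log\frac{\sqrt q+1}{\sqrt q-1}$. The expression under the square root becomes $2x\bigl(q+1-(q-1)\cosh\tau\bigr)$, and so
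\[
  \xi_q(s)=\frac{(q+1)\sqrt{2(q-1)}}{2\pi}\int_{-L}^{L}
  e^{(1/2-s)\tau}\sqrt{q+1-(q-1)\cosh\tau}\;\mathrm{d}\tau .
\]
Replacing $\tau$ by $-\tau$ turns $s$ into $1-s$.
\end{proof}

\begin{thebibliography}{CMOS19}

\bibitem[AM08]{AM08}
A.~Asinowski and T.~Mansour, \emph{Dyck paths with coloured ascents}, European J. Combin. \textbf{29} (2008), 1262--1279; arXiv:math/0701733.

\bibitem[Ca72]{Ca72}
P.~Cartier, \emph{Fonctions harmoniques sur un arbre}, Symposia Mathematica IX, Academic Press, 1972, 203--270.

\bibitem[CJKS25]{CJKS25}
G.~Chinta, J.~Jorgenson, A.~Karlsson and L.~Smajlovi\'c, \emph{The discrete analogue of the Gaussian}, 2025.

\bibitem[CMOS19]{CMOS19}
F.~D.~Cunden, F.~Mezzadri, N.~O'Connell and N.~Simm, \emph{Moments of random matrices and hypergeometric orthogonal polynomials}, Comm. Math. Phys. \textbf{369} (2019), 1091--1145; arXiv:1805.08760.

\bibitem[FK17]{FK17}
F.~Friedli and A.~Karlsson, \emph{Spectral zeta functions of graphs and the Riemann zeta function in the critical strip}, Tohoku Math. J. \textbf{69} (2017), 585--610.

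\bibitem[FTN91]{FTN91}
A.~Fig\`a-Talamanca and C.~Nebbia, \emph{Harmonic Analysis and Representation Theory for Groups Acting on Homogeneous Trees}, London Math. Soc. Lecture Note Ser. 162, Cambridge University Press, 1991.

\bibitem[Kes59]{Kes59}
H.~Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem[McK81]{McK81}
B.~D.~McKay, \emph{The expected eigenvalue distribution of a large regular graph}, Linear Algebra Appl. \textbf{40} (1981), 203--216.

\bibitem[M\"u26]{Mu26}
D.~Müller, \emph{The zeta function of regular trees, their special values and functional equations}, arXiv:2603.11359, 2026.

\bibitem[St99]{St99}
R.~P.~Stanley, \emph{Enumerative Combinatorics, Volume 2}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
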